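\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Exceptional scattered polynomials]{A short proof of the classification of exceptional scattered polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(X)\in\F_{q^n}[X]$ be a $q$-polynomial of $q$-degree $k$. It is exceptional scattered of index $t$ if $\{(x^{q^t},f(x)) : x\in\F_{q^{mn}}\}$ defines a maximum scattered linear set for infinitely many $m$. Bartoli and Montanucci treated the indices $0$ and $2$ and gave partial results for general $t$. Bartoli, Giannoni and Zini recently completed the classification, using Hering's list of transitive linear groups and computer calculations. We give a short proof of the complete classification, for all $q$ and $t$, from two Newton polygons, a Sylow subgroup of an inertia group and the Hasse--Weil bound. It applies over a single field $\F_{q^n}$ as soon as $n\ge 4\max\{k,t\}+4$.
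\end{abstract}

\maketitle

\noindent{\em Keywords}: scattered polynomial; linear set; MRD code; Newton polygon; Hasse--Weil bound.

\section{Introduction}

Let $q$ be a power of a prime $p$, let $n\ge1$ and $t\ge 0$ be integers, and let
\[
f(X)=\sum_{i=0}^{k}a_iX^{q^i}\in\F_{q^n}[X],\qquad a_k\ne0 .
\]
The nonzero vectors of $\{(x^{q^t},f(x)) : x\in\F_{q^n}\}$ determine at most $(q^n-1)/(q-1)$ points of $\PG(1,q^n)$. These points form an $\F_q$-\emph{linear set}, which is \emph{maximum scattered} if the bound is attained. This happens exactly when
\begin{equation}\label{eq:scattered}
\frac{f(x)}{x^{q^t}}=\frac{f(y)}{y^{q^t}}\ \Longrightarrow\ \frac yx\in\F_q
\qquad\text{for all }x,y\in\F_{q^n}^*,
\end{equation}
and then $f$ is called \emph{scattered of index $t$} over $\F_{q^n}$. Such polynomials give maximum rank distance (MRD) codes \cite{She}. If $f$ is scattered of index $t$ over $\F_{q^{mn}}$ for infinitely many $m$, it is called \emph{exceptional scattered of index $t$}.

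As explained in \cite{BZ,BM}, it suffices to consider polynomials that are \emph{normalized} in the following sense.
\begin{itemize}
\item[{[C1]}] $f$ has no term in $X^{q^t}$. In particular $k\neq t$.
\item[{[C2]}] If $t>0$, then $a_0\ne0$.
\item[{[C3]}] $a_k=1$.
\end{itemize}
Put $d=\max\{k,t\}$, and write $\Norm_{q^n/q}$ for the norm from $\F_{q^n}$ to $\F_q$. There are two classical families of exceptional scattered polynomials, the monomials \cite{BL} and the Lunardon--Polverino binomials \cite{LP,She}:
\begin{itemize}
\item[(M)] $f=X^{q^k}$, with $\min\{k,t\}=0$ and $\gcd(d,n)=1$;
\item[(LP)] $f=X^{q^{2t}}+\delta X$, with $t>0$, $\gcd(t,n)=1$ and $\Norm_{q^n/q}(\delta)\notin\{0,1\}$.
\end{itemize}

Bartoli and Zhou \cite{BZ} showed that there are no others of index $1$, nor of index $0$ when $q>5$. Bartoli and Montanucci removed the restriction on $q$, and their main theorem concerns larger indices.

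\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{BM}}]\label{th:BM}
Let $t\ge2$, and let $f$ be a normalized exceptional scattered polynomial of index $t$ that is not of type {\rm(M)} or {\rm(LP)}. Then $a_i\ne0$ for at least two values of $i$ with $0<i<t$. In particular, no such $f$ exists for $t=2$.
\end{theorem}

The wording of \cite[Theorem 1.3]{BM} does not set aside (M) and (LP), but they must be excluded, as \cite[Corollary 1.4]{BM} makes clear. The argument in \cite{BM} studies the singular points of a plane curve by repeated quadratic transformations and then applies B\'ezout's theorem.

Ferraguti and Micheli \cite{FM} brought in the Galois group of $f(X)-sX^{q^t}$, and settled the case where $q$ is odd and $d$ is an odd prime. Bartoli, Giulietti and Zini \cite{BGiuZ} settled all odd $d$. Finally, Bartoli, Giannoni and Zini \cite[Theorem 1.1]{BGiaZ} proved that (M) and (LP) are the only examples. These three papers rest on Hering's classification of transitive linear groups, and hence on the classification of finite simple groups. The proof in \cite{BGiaZ} goes through Hering's list and uses a computer for the sporadic cases.

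The purpose of this paper is to prove the complete classification directly, in the following explicit form.

\begin{theorem}\label{th:main}
Let $f\in\F_{q^n}[X]$ be normalized, and suppose that $n\ge4d+4$. Then $f$ is scattered of index $t$ over $\F_{q^n}$ if and only if it is of type {\rm(M)} or {\rm(LP)}.
\end{theorem}

\begin{corollary}\label{cor:main}
For all $q$, $n$ and $t$, a normalized $f\in\F_{q^n}[X]$ is exceptional scattered of index $t$ if and only if it is of type {\rm(M)} or {\rm(LP)}.
\end{corollary}

Corollary~\ref{cor:main} contains Theorem~\ref{th:BM} and the results for $t=0,1$. Its statement is due to \cite{BGiaZ}. Our contribution is the proof, together with the explicit bound that it gives. We need no resolution of singularities, no classification of groups and no computation. The main idea is to compare the roots of one polynomial at two places above the same point.

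\section{An approach based on valuations}\label{sec:tools}

Let $\K$ be the algebraic closure of $\F_q$. In this section $f$ is normalized and $t>0$. Put
\begin{equation}\label{eq:Phi}
\Phi(X,U)=\frac{f(XU)-U^{q^t}f(X)}{X}
=\sum_{i=0}^k a_iX^{q^i-1}\bigl(U^{q^i}-U^{q^t}\bigr).
\end{equation}
By \eqref{eq:scattered}, $f$ is scattered of index $t$ over $\F_{q^n}$ if and only if $\Phi$ has no zero in $\F_{q^n}^*\times(\F_{q^n}\setminus\F_q)$. Note that
\begin{equation}\label{eq:zero}
\Phi(0,U)=a_0\bigl(U-U^{q^t}\bigr).
\end{equation}

Up to some lines, $\Phi=0$ is the curve of \cite{BZ} after the substitution $Y=XU$, which \cite{BM} uses for binomials and trinomials. As in those papers, we look for an absolutely irreducible factor defined over $\F_{q^n}$. From \cite{FM,BGiuZ} we take the use of the Galois action on a vector space of roots, and of its ramification. Newton polygons, and the recognition of a Frobenius-stable component by its size, also appear in \cite[Section 4]{BGiaZ}.

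In the main case $0<t<k$, the proof has four steps.
\begin{enumerate}
\item We regard the roots of $\Phi(x,U)$ as algebraic functions of $x$. Those that are finite at a given place above $x=0$ form a space $W$ with $q^t$ elements, and every other coset of $W$ consists of conjugate roots.
\item If two places give different spaces $W$ and $W'$, then all elements of $W\setminus W'$ are conjugate. Their minimal polynomial is too large to be moved by the Frobenius map, so $f$ is not scattered.
\item If all these places give the same $W$, then its elements have no poles and are constant. This forces $f$ to be a $q^t$-polynomial.
\item Passing to the adjoint replaces $t$ by $k-t$. So both $t$ and $k-t$ divide $k$, and $k=2t$.
\end{enumerate}

We use the Hasse--Weil bound in the following form.

\begin{theorem}[\cite{AP}]\label{th:HW}
An absolutely irreducible projective plane curve of degree $D$ defined over $\F_{q^n}$ has at least $q^n+1-(D-1)(D-2)q^{n/2}$ points over $\F_{q^n}$.
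\end{theorem}

We also use four textbook facts about a finite Galois extension $E$ of the rational function field $\K(x)$. By a \emph{valuation above $x_0\in\K$} we mean the valuation $v\colon E^*\to\mathbb{Q}$ of a place of $E$ above $x=x_0$, scaled so that $v(x-x_0)=1$. Its residue field is $\K$.
\begin{itemize}
\item[(F1)] An element of $E$ without poles lies in $\K$ \cite[Section 1.1]{Sti}.
\item[(F2)] For $c\in E^*$, the denominator of $v(c)$ is at most $[\K(x,c):\K(x)]$, since a ramification index is at most the degree \cite[Section 3.1]{Sti}.
\item[(F3)] If $I$ is the stabilizer of $v$ in the Galois group, then $v$ takes integer values on the fixed field of $I$ \cite[Theorem 3.8.2]{Sti}.
\item[(F4)] Let $\sum b_jU^j$ split in $E$, with $b_0\ne0$. Its \emph{Newton polygon} is the lower convex hull of the points $(j,v(b_j))$. If it has an edge of slope $\mu$ and horizontal length $\ell$, then exactly $\ell$ roots have valuation $-\mu$ \cite[Proposition II.6.3]{Neu}.
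\end{itemize}

Call an irreducible factor $H\in\K[X,U]$ of $\Phi$ \emph{large} if
\[
H\notin\K[U]\qquad\text{and}\qquad \deg H(0,U)\ge q^t/2 .
\]

\begin{proposition}\label{pr:large}
A large factor of $\Phi$ is, up to a scalar, defined over $\F_{q^n}$.
\end{proposition}

\begin{proof}
Scale the factor $H$ so that one coefficient is $1$, and raise all its coefficients to the power $q^n$. This gives a large factor $H'$ of $\Phi$. If $H'\ne H$, then $U$, $H$ and $H'$ are pairwise non-proportional irreducible factors, so $UHH'$ divides $\Phi$. Setting $X=0$ gives $\deg\Phi(0,U)\ge q^t+1$, contrary to \eqref{eq:zero}.
\end{proof}

\begin{proposition}\label{pr:points}
Let $n\ge4d+4$. If $\Phi$ has an absolutely irreducible factor $H\in\F_{q^n}[X,U]$ with $H\notin\K[U]$, then $f$ is not scattered of index $t$ over $\F_{q^n}$.
\end{proposition}

\begin{proof}
Let $D=\deg H$. Since $D\le\deg\Phi<2q^d$ and $q^{n/2}\ge4q^{2d}$, the number $q^{n/2}$ exceeds both $D^2$ and $q+2$. By Theorem~\ref{th:HW}, the projective closure of $H=0$ has more than $(3D-2)q^{n/2}>(q+2)D$ points over $\F_{q^n}$. Consider the line at infinity, the line $X=0$ and the lines $U=\lambda$ with $\lambda\in\F_q$. By \eqref{eq:zero} and the hypothesis, the curve is none of these $q+2$ lines, so it meets each in at most $D$ points. Hence $\Phi$ has a zero in $\F_{q^n}^*\times(\F_{q^n}\setminus\F_q)$.
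\end{proof}

\section{Scattered polynomials of positive index}\label{sec:core}

We still assume that $f$ is normalized and $t>0$. The polynomial
\begin{equation}\label{eq:roots}
\Phi(x,U)=\sum_{i\ne t}a_ix^{q^i-1}U^{q^i}-\frac{f(x)}{x}\,U^{q^t}\in\K(x)[U]
\end{equation}
is a $q$-polynomial in $U$, and it is separable because $a_0\ne0$. Let $E$ be its splitting field over $\K(x)$, let $G$ be the Galois group, and let $V\subseteq E$ be the $\F_q$-space of its roots. Write $y\sim z$ if $y,z\in V$ lie in the same $G$-orbit.

For $c\in V$, let $H_c\in\K[X,U]$ be an irreducible factor of $\Phi$ with $H_c(x,c)=0$. Then $H_c(x,y)=0$ whenever $y\sim c$. If $c$ has a pole, then $c\notin\K$, and so $H_c\notin\K[U]$.

We begin with the easy case. The ramification behind it was already used in \cite{FM,BGiuZ}.

\begin{lemma}\label{le:small}
If $0<k<t$, then $\Phi$ has a large factor.
\end{lemma}

\begin{proof}
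The separable polynomial $f$ has a simple root $x_0\ne0$. Let $v$ be a valuation above $x_0$. In \eqref{eq:roots} the leading coefficient $-f(x)/x$ has valuation $1$, and the other nonzero coefficients have valuation $0$. So the Newton polygon of $\Phi(x,U)/U$ has vertices $(0,0)$, $(q^k-1,0)$ and $(q^t-1,1)$. By (F4) there is $c\in V$ with $v(c)=-1/(q^t-q^k)$, and (F2) gives
\[
\deg_UH_c\ge q^t-q^k\ge q^t/2 .
\]
The leading coefficient of $H_c$ in $U$ divides $f(X)/X$, so it does not vanish at $X=0$. Hence $\deg H_c(0,U)=\deg_UH_c$. Since $c$ has a pole, $H_c$ is large.
\end{proof}

Now let $k>t$. For each valuation $v$ above $0$, consider the $\F_q$-subspace
\[
W_v=\{y\in V : v(y)\ge0\}.
\]

\begin{lemma}\label{le:local}
Let $k>t$, and let $v$ be a valuation above $0$.
\begin{enumerate}
\item[(i)] All poles of elements of $V$ lie above $x=0$.
\item[(ii)] $W_v$ has $q^t$ elements, and their residues at $v$ are distinct. Every $y\in V\setminus W_v$ has $v(y)=-(q^k-1)/(q^k-q^t)$.
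\item[(iii)] If $y\in V\setminus W_v$ and $w\in W_v$, then $y\sim y+w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $x^{1-q^k}\Phi(x,U)$ is monic in $U$ with coefficients in $\K[1/x]$. So the elements of $V$ are integral over $\K[1/x]$.

(ii) The Newton polygon of $\Phi(x,U)/U$ is determined by the point $(q^t-1,0)$ and the points $(q^i-1,q^i-1)$ with $a_i\ne0$. Its vertices are therefore
\[
(0,0),\qquad(q^t-1,0),\qquad(q^k-1,q^k-1).
\]
By (F4), exactly $q^t-1$ nonzero roots have valuation $0$, and the others have the stated valuation. In particular, the difference of two distinct elements of $W_v$ has valuation $0$, so their residues differ.

(iii) Let $I$ be the stabilizer of $v$ in $G$, and let $S$ be a Sylow $p$-subgroup of $I$. Since $S$ acts trivially on the residue field $\K$, the map sending $g\in S$ to the residue of $g(y)/y$ is a homomorphism $S\to\K^*$. It is trivial, because $\K^*$ has no element of order $p$. Thus $v(g(y)-y)>v(y)$ for all $g\in S$. As $g(y)-y\in V$, part (ii) gives $g(y)-y\in W_v$. So the $S$-orbit $O$ of $y$ is contained in $y+W_v$.

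The product $z$ of the elements of $O$ is fixed by $S$, so $\prod_{gS\in I/S}g(z)$ is fixed by $I$. By (F3), its valuation
\[
[I:S]\,|O|\,v(y)=-\frac{[I:S]\,|O|\,(q^k-1)}{q^t\,(q^{k-t}-1)}
\]
is an integer. Both $[I:S]$ and $q^k-1$ are prime to $p$, so $q^t$ divides $|O|$. Hence $O=y+W_v$.
\end{proof}

The next proposition is the heart of the proof. The way it joins the orbits of two subgroups is in the spirit of the classical arguments on overlapping Jordan sets in permutation groups.

\begin{proposition}\label{pr:key}
Let $f$ be normalized and $t>0$. Suppose that $a_j\ne0$ for some $j$ not divisible by $t$. Then $\Phi$ has a large factor. In particular, if $n\ge4d+4$, then $f$ is not scattered of index $t$ over $\F_{q^n}$.
\end{proposition}

\begin{proof}
We have $k\ge j>0$, so by Lemma~\ref{le:small} we may assume that $k>t$.

Suppose first that $W_v$ is the same space $W$ for all valuations $v$ above $0$. By Lemma~\ref{le:local}(i) its elements have no poles, so $W\subseteq\K$ by (F1). For $\xi\in W$, comparing powers of $x$ in $\Phi(x,\xi)=0$ gives
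\[
a_i\bigl(\xi^{q^i}-\xi^{q^t}\bigr)=0\qquad\text{for all }i .
\]
Taking $i=0$ and using $|W|=q^t$, we get $W=\F_{q^t}$. Taking $i=j$, we get $\xi^{q^j}=\xi$ for all $\xi\in\F_{q^t}$. So $t$ divides $j$, a contradiction.

Hence there are valuations $v$ and $v'$ above $0$ with $W_v\ne W_{v'}$. These spaces have the same size, so we can choose $c\in W_{v'}\setminus W_v$. For every $y\in W_v\setminus W_{v'}$, Lemma~\ref{le:local}(iii), applied first at $v'$ and then at $v$, gives
\[
y\ \sim\ y+c\ \sim\ c .
\]
Thus $H_c(x,y)=0$, and the residue of $y$ at $v$ is a root of $H_c(0,U)$. This polynomial is nonzero by \eqref{eq:zero}, and the residues are distinct by Lemma~\ref{le:local}(ii). Therefore
\[
\deg H_c(0,U)\ge|W_v\setminus W_{v'}|\ge q^t-q^{t-1}\ge q^t/2 .
\]
Since $c$ has a pole at $v$, the factor $H_c$ is large. The last assertion follows from Propositions~\ref{pr:large} and~\ref{pr:points}.
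\end{proof}

\section{The remaining cases}

In this section $f$ is normalized and $t\ge0$. We prove Theorem~\ref{th:main} in the first two subsections, and then deduce Corollary~\ref{cor:main}.

\subsection{Reduction to monomials and binomials}
The following lemma is a case of \cite[Lemma 5.3]{BGiaZ}. We include the proof.

\begin{lemma}\label{le:adjoint}
Let $k>t$. If $f$ is scattered of index $t$ over $\F_{q^n}$, then
\[
f^*(X)=\sum_{i=0}^k(a_iX)^{q^{k-i}}
\]
is scattered of index $k-t$ over $\F_{q^n}$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:scattered} says that, for each $s\in\F_{q^n}$, the kernel of $f(X)-sX^{q^t}$ on $\F_{q^n}$ has $\F_q$-dimension at most $1$. If $\Tr$ is the trace from $\F_{q^n}$ to $\F_q$, then
\[
\Tr\Bigl(y\bigl(f(z)-sz^{q^t}\bigr)\Bigr)
=\Tr\Bigl(z^{q^k}\bigl(f^*(y)-s^{q^{k-t}}y^{q^{k-t}}\bigr)\Bigr)
\]
for all $y,z\in\F_{q^n}$. The left and right kernels of this bilinear form have the same dimension. They are the kernels of $f^*(X)-s^{q^{k-t}}X^{q^{k-t}}$ and of $f(X)-sX^{q^t}$. Since $s\mapsto s^{q^{k-t}}$ permutes $\F_{q^n}$, the lemma follows.
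\end{proof}

Now let $n\ge4d+4$, let $f$ be scattered of index $t$ over $\F_{q^n}$, and put $J=\{i : a_i\ne0\}$. By Proposition~\ref{pr:key},
\begin{equation}\label{eq:div1}
\text{if $t>0$, then $t$ divides $i$ for all $i\in J$.}
\end{equation}
If $k>t$, then $f^*$ has linear coefficient $1$, no term in $X^{q^{k-t}}$, and $q$-degree at most $k$. So Proposition~\ref{pr:key} also applies to the monic multiple of $f^*$, with index $k-t$. By Lemma~\ref{le:adjoint},
\begin{equation}\label{eq:div2}
\text{if $k>t$, then $k-t$ divides $k-i$ for all $i\in J$.}
\end{equation}
Recall that $k\in J$ and $t\notin J$.
\begin{itemize}
\item If $k<t$, then \eqref{eq:div1} gives $k=0$, so $f=X$.
\item If $t=0$, then \eqref{eq:div2} gives $J=\{k\}$, so $f=X^{q^k}$.
\item If $0<t<k$, then $0\in J$, so both $t$ and $k-t$ are proper divisors of $k$. Each is at most $k/2$, whence $k=2t$. Now \eqref{eq:div1} gives $f=X^{q^{2t}}+\delta X$ with $\delta\ne0$.
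\end{itemize}

\subsection{Monomials and binomials}
It remains to decide which of these polynomials are scattered, still for $n\ge4d+4$. The answer is known \cite{LP,She,Zan}, and takes only a few lines here.

For the monomials, $f(X)/X^{q^t}=X^{\pm(q^d-1)}$. So \eqref{eq:scattered} holds if and only if $\F_{q^d}\cap\F_{q^n}=\F_q$, that is, $\gcd(d,n)=1$.

For $f=X^{q^{2t}}+\delta X$, put $Z=U^{q^t}-U$. Then
\[
\Phi=Z\Bigl(\bigl(X^{q^t+1}Z\bigr)^{q^t-1}-\delta\Bigr).
\]
If $\gcd(t,n)>1$, then $Z$ has a root in $\F_{q^n}\setminus\F_q$, and $f$ is not scattered. Let $\gcd(t,n)=1$. Then $Z$ has no such root, and the $(q^t-1)$-th powers in $\F_{q^n}^*$ are exactly the elements of norm $1$. So $f$ is scattered if $\Norm_{q^n/q}(\delta)\ne1$. Otherwise $\delta=\eta^{q^t-1}$ with $\eta\in\F_{q^n}^*$, and $X^{q^t+1}Z-\eta$ divides $\Phi$. This factor is absolutely irreducible, because its reciprocal as a polynomial in $X$ is Eisenstein at the prime $U$ of $\K[U]$. By Proposition~\ref{pr:points}, $f$ is not scattered.

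This completes the proof of Theorem~\ref{th:main}. \qed

\subsection{Exceptional polynomials}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\delta\in\F_{q^n}$ we have $\Norm_{q^{mn}/q}(\delta)=\Norm_{q^n/q}(\delta)^m$. So if $f$ satisfies (M) or (LP) with $mn$ in place of $n$, it satisfies the same condition with $n$. The converse holds whenever $m\equiv1\pmod{d(q-1)}$. Now apply Theorem~\ref{th:main} over the fields $\F_{q^{mn}}$ with $mn\ge4d+4$.
\end{proof}

\begin{remark}
The technical form of Theorem~\ref{th:BM}, namely \cite[Proposition 3.6]{BM}, also asserts that the curve
\[
\mathcal{C}_f:\quad \frac{f(X)Y^{q^t}-f(Y)X^{q^t}}{X^qY-XY^q}=0
\]
has an absolutely irreducible component defined over the field of coefficients $\F_{q^n}$. This holds for every normalized $f$ of index $t>0$ other than $X$ and the binomials $X^{q^{2t}}+\delta X$. Indeed, take a prime $m>\max\{\deg\mathcal{C}_f,\,4d+4\}$. By Theorem~\ref{th:main}, $\mathcal{C}_f$ has a point $(x_0,y_0)$ over $\F_{q^{mn}}$ with $x_0\ne0$. It is nonsingular, because the $Y$-derivative of the numerator there is $-a_0x_0^{q^t}$. The unique absolutely irreducible component through it is defined over $\F_{q^{mn}}$, so it has either $1$ or $m$ conjugates over $\F_{q^n}$. Since $m>\deg\mathcal{C}_f$, it has only one.
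\end{remark}

\end{document}
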